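\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{notationlist}{Notation list}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\p}{\mathfrak p}
\newcommand{\ca}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\Kb}{\overline K}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The optimal rate in Hilbert's irreducibility theorem for random walks}
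\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega_n$ be a random walk on a finitely generated Zariski dense subgroup $\Gamma$ of a connected linear algebraic group $G$ over a number field. When $G$ has no multiplicative characters, Bary-Soroker and Garzoni showed that $\omega_n$ lies in a given ramified thin set with probability $O(n^{-1/(10\dim G)})$. We replace this by the optimal bound $O(n^{-1/4})$, and we show that exponential decay characterizes perfect groups. We then obtain power savings for many groups with characters, among them all split reductive groups over $\Q$. As an application, we remove the Generalized Riemann Hypothesis from a theorem on the irreducibility of $f(2^n,3^m,X)$, and add an error term. Assuming Vojta's inequality, we prove the bound $O(n^{-1/4})$ for every $G$ and $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

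\subsection{Hilbert's irreducibility theorem}
In geometric language, Hilbert's theorem says that few rational points of affine space lift to a cover of degree at least two. One may ask the same about the points of a Zariski dense subgroup of an algebraic group. Unramified covers then have to be excluded, since a subgroup of finite index can lift along an isogeny.

\begin{definition*}
Let $G$ be a connected linear algebraic group over a number field $K$. A \textbf{cover} of $G$ is a finite surjective morphism $\pi\colon V\to G$, with $V$ a normal geometrically irreducible $K$-variety. It is \textbf{ramified} if it is not \'etale. A subset $Z$ of $G(K)$ is a \textbf{ramified thin set} if
\begin{equation}\label{eq_thin}
Z\subseteq Y(K)\cup\bigcup_{i}\pi_i(V_i(K))
\end{equation}
for a proper closed subset $Y$ of $G$ and finitely many ramified covers $\pi_i\colon V_i\to G$.
\end{definition*}

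Asking for geometric irreducibility costs nothing, as it holds for every normal irreducible variety with a rational point.

By work of Corvaja \cite{Cor}, Zannier \cite{Zan} and F.~Liu (see \cite[\S1.1]{BG}), a ramified thin set contains no Zariski dense subgroup. Bary-Soroker and Garzoni \cite{BG} made this quantitative by means of random walks. This paper determines the best possible rate in their theorem, and enlarges the class of groups to which it applies.

\subsection{Random walks}
The following notation is in force throughout.

\begin{notationlist}\label{not_1}\leavevmode
\begin{itemize}
\item[$\diamond$] $K$ is a number field, with algebraic closure $\Kb$.
\item[$\diamond$] $G$ is a connected linear algebraic $K$-group.
\item[$\diamond$] $\chi_1,\ldots,\chi_d$ is a basis of the character group $\mathrm{Hom}(G_{\Kb},\Gm)$.
\item[$\diamond$] $\Gamma\leq G(K)$ is Zariski dense, and generated by a finite symmetric multiset $A$ containing $1$.
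\item[$\diamond$] $\omega_n$ is the product of $n\geq1$ independent uniform elements of $A$.
\item[$\diamond$] $Z\subseteq G(K)$ is a ramified thin set.
\end{itemize}
\end{notationlist}

Constants may depend on all these data, including $Z$, but not on $n$.

The main theorem of \cite{BG} assumes that $G/\mathrm R_u(G)$ is trivial or semisimple, which is the same as $d=0$. It states that $\P(\omega_n\in Z)$ is $O(n^{-1/(10\dim G)})$, and is exponentially small if $G$ is semisimple. We improve both assertions.

\begin{theorem}\label{t_main}
Assume that $G/\mathrm R_u(G)$ is trivial or semisimple. Then there is $C>0$ such that
\[
\P(\omega_n\in Z)\leq
\begin{cases}
Ce^{-n/C}&\text{if $G=[G,G]$,}\\
Cn^{-1/4}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Neither the exponent $1/4$ nor the class of groups with exponential decay can be improved.

\begin{proposition}\label{p_sharp}
Let $G$, $\Gamma$ and $A$ be as in Notation list~\ref{not_1}.
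\begin{enumerate}
\item[(i)] If $G\neq[G,G]$, then $\P(\omega_n\in[G,G](K))\gg n^{-C}$ for some $C$.
\item[(ii)] If a $K$-homomorphism $G\to\Ga$ maps $\Gamma$ onto $\Z$, then $\P(\omega_n\in Z)\gg n^{-1/4}$ for some ramified thin set $Z$. If $K=\Q$, $d=0$ and $G\neq[G,G]$, this applies to every $\Gamma$.
\end{enumerate}
\end{proposition}

\subsection{Groups with characters}
The case $d\geq1$ is not treated in \cite{BG}. Here $\Gamma$ may reduce modulo primes to small subgroups of a torus, and we use a Diophantine argument in place of the sieve.

\begin{theorem}\label{t_tori}
Assume that $d\geq1$ and that $G$ has no nontrivial homomorphism to $\Ga$. Let $|\cdot|_v$ be an absolute value on $\Kb$, and consider the homomorphisms $\log|\chi_i|_v\colon\Gamma\to\R$, for $i=1,\ldots,d$.
\begin{enumerate}
\item[(i)] If they are linearly independent over $\Q$, then $\P(\omega_n\in Z)\ll n^{-1/(2d+2)}$.
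\item[(ii)] If they are linearly independent over $\R$, then $\P(\omega_n\in Z)\ll n^{-1/4}$.
\end{enumerate}
\end{theorem}

The assumption on homomorphisms to $\Ga$ holds for reductive groups and their parabolic subgroups. If $K\subseteq\R$ and the $\chi_i$ are defined over $K$, then (i) applies to every $\Gamma$, because a nontrivial character cannot map $\Gamma$ into $\{\pm1\}$. This covers all split reductive groups over $\Q$. If $d=1$, as for $\mathrm{GL}_m$, then by Kronecker's theorem (ii) applies to every $K$ and $\Gamma$, with a suitable $v$.

Theorem~\ref{t_main}, and Theorem~\ref{t_tori} for reductive $G$, rest only on long-published results. For the other groups with $d\geq1$, we also use the zero-free half-plane for Dedekind zeta functions from a 2026 preprint \cite{Liu}. It enters only through Lemma~\ref{l_split}(ii).

One would like to have the bound $n^{-1/4}$ for all $G$ and $\Gamma$. We do not prove this unconditionally. Two cases remain: groups that map onto both $\Gm$ and $\Ga$ over $\Kb$, and subgroups for which no $v$ is suitable, such as $\langle(\frac{3+4i}5,\frac{5+12i}{13})\rangle\leq\Gm^2$. We settle both under Vojta's inequality \cite[Conjecture 3.4.3]{Voj}, which is recalled in \S\ref{s_vojta}.

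\begin{theorem}\label{t_vojta}
Assume Vojta's inequality. Then $\P(\omega_n\in Z)\ll n^{-1/4}$ for every $G$ and $\Gamma$. If $G$ has no nontrivial homomorphism to $\Ga$, then $\P(\omega_n\in Z)\ll n^{-1/2}$.
\end{theorem}

The second bound is attained by $Z=\ker\chi$ whenever a character $\chi$ maps $\Gamma$ onto a group of rank one. Proofs of forms of Vojta's inequality have very recently been announced; one is invoked in \cite{Bou}. We have not examined them, and we keep the inequality as a hypothesis. It is used only for Theorem~\ref{t_vojta}.

\subsection{Irreducibility}
The theorems give irreducible specializations in the usual way.

\begin{corollary}\label{c_fibres}
Let $\pi\colon V\to G$ be a cover which has no \'etale subcover of degree greater than one over $\Kb$. Then Theorems~\ref{t_main}, \ref{t_tori} and~\ref{t_vojta} remain true if the event $\omega_n\in Z$ is replaced by the event that $\pi^{-1}(\omega_n)$ is not integral.
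\end{corollary}

\begin{corollary}\label{c_exp}
Let $f\in\Z[x_1,\ldots,x_r,X]$ have positive degree in $X$, and assume that $f(x_1^m,\ldots,x_r^m,X)$ is irreducible over $\overline\Q$ for every $m\geq1$. Let $a_1,\ldots,a_r\in\Z\smallsetminus\{0,\pm1\}$. Then $f(a_1^{t_1},\ldots,a_r^{t_r},X)$ is irreducible in $\Q[X]$ for all but $O(R^{r-1/2})$ of the integer vectors $t\in[-R,R]^r$.
\end{corollary}

Corollary~\ref{c_exp} is unconditional. Bary-Soroker, Garzoni and Matei \cite{BGM} proved the bound $o(R^r)$ under the Generalized Riemann Hypothesis. For $r=1$ there are only finitely many exceptions, by D\`ebes \cite{Deb}.

\section{Reduction to nilpotent groups: Large sieve}\label{s_sieve}

Let $H$ be the last term of the lower central series of $G$, and let $H_0\subseteq H$ be the last term of the derived series. Let $\phi\colon G\to Q=G/H$ be the quotient map. The group $Q$ is connected and nilpotent, so after enlarging $K$ we have
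\[
Q=\Gm^d\times N,\qquad N\text{ unipotent}.
\]
We write $[k]$ for the isogeny $(x,u)\mapsto(x^k,u)$ of $Q$. Over $\Kb$, every \'etale cover of $Q$ is dominated by some $[k]$. Note that $H=H_0$ if $G$ is reductive. The same holds if $d=0$, since then $G/H_0$ is unipotent.

Put $\Lambda=\phi(\Gamma)$, and let $|y|$ be the word length of $y\in\Lambda$ with respect to $\phi(A)$. The group $\Lambda$ has polynomial growth, of degree $D$ say. By Hebisch and Saloff-Coste \cite[Theorem 5.1]{HS},
\begin{equation}\label{eq_gauss}
\P(\phi(\omega_n)=y)\leq Cn^{-D/2}\exp\bigl(-|y|^2/(Cn)\bigr).
\end{equation}
In this section we show that only the quotient $Q$ matters.

\begin{theorem}\label{t_red}
After a finite extension of $K$, there are a ramified thin set $Z'\subseteq Q(K)$ and $C>0$ such that
\[
\P(\omega_n\in Z)\leq\P(\phi(\omega_n)\in Z')+C\exp(-n^\theta/C),
\]
where $\theta=1$ if $H=H_0$, and $\theta=1/8$ otherwise.
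\end{theorem}

The proof is a relative form of the group large sieve of Kowalski \cite{Kow} and Lubotzky--Meiri \cite{LM}. We sieve inside each coset of $H$ separately, so that the slow mixing on $Q$ plays no role.

\subsection{Isogenies}
The next lemma is the pullback argument of \cite[\S3]{BG}.

\begin{lemma}\label{l_isog}
Let $\iota\colon\wt G\to G$ be an isogeny of connected groups.
\begin{enumerate}
\item[(i)] The image under $\iota$ of a ramified thin set is a ramified thin set.
\item[(ii)] After a finite extension of $K$, the data $\wt\Gamma=\iota^{-1}(\Gamma)$ and $\wt A=\iota^{-1}(A)$ are as in Notation list~\ref{not_1}, and $\iota$ maps the walk on $\wt\Gamma$ to the walk on $\Gamma$.
\item[(iii)] Let $\pi\colon V\to G$ be a ramified cover. After a finite extension of $K$, the components of $V\times_G\wt G$ are ramified covers of $\wt G$, and every element of $\wt\Gamma$ above $\pi(V(K))$ lifts to a $K$-point of one of them.
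\end{enumerate}
\end{lemma}

\begin{proof}
A cover $W\to\wt G$ is \'etale if and only if $W\to G$ is, which gives (i). The finite multiset $\wt A$ contains $\ker\iota$, so it generates $\wt\Gamma$. The closure of $\wt\Gamma$ has dimension $\dim G$. This gives (ii). In (iii), each component $W$ is finite, \'etale and surjective over $V$. So $W$ is normal, and it is not \'etale over $G$. The lifting property is that of a fibre product.
\end{proof}

An isogeny $\wt G\to G$ induces isogenies on $H_0$, $H$ and $Q$. By Lemma~\ref{l_isog}, we may therefore replace $G$ by $\wt G$ in proving Theorem~\ref{t_red}. Using a Levi decomposition, we first arrange that $H_0$ is simply connected.

Next, consider the connected groups $\wt G_k=G\times_{Q,[k]}Q$, which have the same $H$, $H_0$ and $Q$ as $G$. The total number of geometric components of the varieties $V_i\times_G\wt G_k$ is at most $\sum\deg\pi_i$. Choose $k$ for which it is largest. Replace $G$ by $\wt G_k$, and the $V_i$ by these components. Then:
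\begin{itemize}
\item[$(\star)$] $V_i\times_{Q,[k]}Q$ is geometrically irreducible for all $i$ and $k$.
\end{itemize}

We fix models of all groups and morphisms over a ring $\ca O_S$ of $S$-integers, with $\Gamma\leq G(\ca O_S)$. The set $S$ contains the primes ramified over $\Q$, and we enlarge it when necessary.

\subsection{Mixing along $H$}
Let $\p,\p'\notin S$ be primes of degree one, above distinct rational primes $p,p'$. Put $q=pp'$, so that $\ca O_S/\p\p'=\Z/q$. We write $G(q)$ for $G(\ca O_S/\p\p')$, and similarly for other groups.

\begin{lemma}\label{l_gen}
If $S$ is large enough, the following hold uniformly in $\p,\p'$.
\begin{enumerate}
\item[(i)] A fixed finite symmetric subset of $\Gamma\cap H_0$ generates $H_0(q)$, and the resulting Cayley graphs are expanders.
\item[(ii)] Every element of $H(q)$ is the reduction of an element of $\Gamma$ of word length $O(\log^3q)$.
\end{enumerate}
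\end{lemma}

\begin{proof}
(i) The group $\Delta=\Gamma\cap H_0$ contains a term of the derived series of $\Gamma$, so it is Zariski dense in $H_0$. Let $\ca R$ be its closure in $\mathrm{Res}_{K/\Q}H_0$. Replacing $\Delta$ by a late term of the derived series of $\Delta\cap\ca R^\circ$, we may assume that $\ca R$ is connected and perfect. The group $\Delta$ is still dense in $H_0$.

Take a finitely generated subgroup of $\Delta$ whose closure in $\ca R$ has the largest dimension, and let $\ca R_1$ be the identity component of this closure. Every element of $\Delta$ normalizes $\ca R_1$ and has finite order modulo $\ca R_1$. Torsion elements of $\mathrm{GL}_m(\Q)$ have bounded order, so the connected group $\ca R/\ca R_1$ has finite exponent and is trivial. Thus we may assume that $\Delta$ is finitely generated.

Salehi Golsefidy and Varj\'u \cite[Theorem 1]{SV} proved that a finitely generated subgroup of $\mathrm{GL}_m(\Q)$ with connected perfect Zariski closure gives expanders modulo squarefree integers with large prime factors. Expansion passes to quotients, so it remains to see that $\Delta$ maps onto $H_0(q)$.

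By Nori \cite[\S5]{Nor}, the image of $\Delta$ has bounded index in $\ca R(\F_p)$. The natural homomorphism $\ca R_K\to H_0$ is surjective. Reducing it modulo $\p$ and using Lang's theorem, we see that the image of $\Delta$ has bounded index in $H_0(\F_\p)$. Since $H_0$ is simply connected, $H_0(\F_\p)$ is generated by elements of order $p$, and so has no proper subgroup of index less than $p$. Hence $\Delta$ maps onto it. The simple quotients of $H_0(\F_\p)$ are of Lie type in characteristic $p$, so $H_0(\F_\p)$ and $H_0(\F_{\p'})$ have no common nontrivial quotient. Goursat's lemma finishes the proof of (i).

(ii) We first treat the vector group $W=H/[H,H]$, using an idea that goes back to Konyagin \cite{Kon}. The group $G$ acts on $W$ through $Q$. No weight of $\Gm^d$ on $W$ is trivial, because $[G,H]=H$. By Zariski density, we can choose $\gamma\in\Gamma$ none of whose eigenvalues on $W$ is a root of unity. Let $F\in\Z[X]$ annihilate $\gamma$ on $W$ and have only conjugates of these eigenvalues as roots. Let $\|F\|$ be the sum of the absolute values of its coefficients. As $\Gamma\cap H$ is dense in $H$, it contains elements whose images $w_1,\ldots,w_m$ form a basis of $W$. These generate $W(q)$.

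Let $\xi$ be a nontrivial character of $W(q)$, and choose $j$ with $\xi(w_j)\neq1$. Write $\xi(\gamma^lw_j)=e^{2\pi i x_l/q}$, with integers $|x_l|\leq q/2$. The sequence $(x_l)$ satisfies modulo $q$ the linear recurrence given by $F$. Suppose that $|x_l|<q/\|F\|$ for $0\leq l\leq I$, where $I>\deg F$. Then the recurrence holds exactly in this range.

Apply the linear factors of $F$, viewed as difference operators, one after another to $(x_l)_{l\leq I}$. The last nonzero sequence obtained satisfies $z_l=\alpha^lz_0\neq0$ for $0\leq l\leq I-\deg F$, where $\alpha$ is a root of $F$. Its terms have logarithmic height $O(\log q)$, and $\alpha$ has positive height. Therefore $I\ll\log q$.

Taking $I$ to be a large multiple of $\log q$, we conclude that every nontrivial character is bounded away from $1$ on one of the elements $\gamma^lw_j$ with $l\leq I$. The Cayley graph of $W(q)$ on these $O(\log q)$ elements has spectral gap $\gg1/\log q$, hence diameter $O(\log^2q)$. So $W(q)$ is covered by elements of $\Gamma\cap H$ of word length $O(\log^3q)$.

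Now let $U_1\supseteq U_2\supseteq\cdots$ be the lower central series of the unipotent group $H/H_0$. The iterated commutator is a multilinear map $W^j\to U_j/U_{j+1}$ whose image spans. So every element of $(U_j/U_{j+1})(q)$ is a product of $O(1)$ iterated commutators. Going down the series, we cover $(H/H_0)(q)$ by elements of $\Gamma\cap H$ of length $O(\log^3q)$. By (i), $H_0(q)$ is covered by words of length $O(\log q)$.
\end{proof}

\begin{lemma}\label{l_mix}
Let $F\colon G(q)\to[-1,1]$ have sum zero on every coset of $H(q)$. Then
\[
|\E F(\omega_n)|\leq|G(q)|^{1/2}\exp(-c\kappa^2n),
\]
where $c>0$ is a constant, $\kappa=1$ if $H=H_0$, and $\kappa=(\log q)^{-3}$ otherwise.
\end{lemma}

\begin{proof}
Let $\ca H\subseteq\ell^2(G(q))$ be the space of functions with sum zero on every coset of $H(q)$. It is stable under right translations, and has no nonzero $H(q)$-invariant vector. We claim that
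\[
\max_{a\in A}\|a\xi-\xi\|\gg\kappa\|\xi\|\qquad(\xi\in\ca H).
\]
If $H=H_0$, this follows from Lemma~\ref{l_gen}(i). In general, the average of $h\xi$ over $h\in H(q)$ is zero, so some $h$ moves $\xi$ by at least $\|\xi\|$, and we apply Lemma~\ref{l_gen}(ii).

The operator $\ca M=|A|^{-1}\sum_{a\in A}a$ is self-adjoint, and
\[
\langle(1-\ca M)\xi,\xi\rangle=\frac1{2|A|}\sum_{a\in A}\|a\xi-\xi\|^2.
\]
Moreover $\ca M\geq-1+2/|A|$, because $1\in A$. So $\ca M$ has norm at most $e^{-c\kappa^2}$ on $\ca H$. Finally, $|\E F(\omega_n)|=|\ca M^nF(1)|\leq\|\ca M^nF\|$.
\end{proof}

\subsection{Local conditions}
A subscript $y$ denotes the fibre above a point $y$ of $Q$. A cover of $G_y$ can be bijective on $\F_\p$-points, so the primes that are useful for sieving depend on $y$.

\begin{lemma}\label{l_local}
Let $\pi\colon V\to G$ be either the inclusion of a proper closed subset, or a cover of degree at least two such that $V\to Q$ has geometrically irreducible generic fibre. After enlarging $S$, there are $c>0$, a nonzero regular function $g$ on $Q$, and a finite \'etale surjection $Q_1\to Q_0=\{g\neq0\}$ over $\ca O_S$, with the following property. If $\p\notin S$ and $y\in Q_0(\F_\p)$ lifts to $Q_1(\F_\p)$, then
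\[
|\pi(V_y(\F_\p))|\leq(1-c)|G_y(\F_\p)|.
\]
\end{lemma}

\begin{proof}
Put $m=\dim H$. In the first case, choose $Q_1=Q_0$ so that $\dim V_y<m$ on $Q_0$, and apply the Lang--Weil estimate.

In the second case, the geometric generic fibre of $V\times_GV\to Q$ has an $m$-dimensional component other than the diagonal. Removing the diagonal from it, we get a geometrically irreducible variety $W$ over a finite extension of $K(Q)$. Spread this extension out to $Q_1\to Q_0$. After shrinking $Q_0$ and enlarging $S$, all fibres of $V$ over $Q_0$, and of $W$ over $Q_1$, are geometrically irreducible of dimension $m$.

For $x\in G_y(\F_\p)$, let $\nu(x)$ be the number of preimages of $x$ in $V(\F_\p)$. It is bounded by a constant $b$. By Lang--Weil, uniformly in $y$ as $|\F_\p|\to\infty$,
\[
\sum_x\nu(x)\sim|G_y(\F_\p)|\sim|\F_\p|^m,\qquad
\sum_x\nu(x)(\nu(x)-1)\geq(1+o(1))|\F_\p|^m.
\]
The number of $x$ with $\nu(x)>0$ is at most $\sum\nu-b^{-1}\sum\nu(\nu-1)$. So we can take $c=1/(2b)$.
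\end{proof}

\begin{lemma}\label{l_split}
For every $b$ there is $C$ with the following property. Let $L/\Q$ be Galois of degree at most $b$, with absolute discriminant $d_L$. Then at least $X^{1/2}$ primes $p\leq X$ split completely in $L$, provided that
\[
\text{\rm(i)}\ \ X\geq(2d_L)^C,\qquad\text{or}\qquad\text{\rm(ii)}\ \ X\geq(\log 3d_L)^C.
\]
\end{lemma}

\begin{proof}
(i) There is an absolute constant $B$ such that the number of these primes is $\gg_bd_L^{-B}X/\log X$ for $X\gg_bd_L^B$. This is due to Weiss and to Thorner--Zaman; see \cite[\S1.1]{TZ}.

(ii) There is an absolute $\delta>0$ such that no Dedekind zeta function vanishes in $\mathrm{Re}\,s>1-\delta$. This is \cite[Theorem 17.1]{Liu}. It extends \cite{OAI}, and was also obtained by Cureton and Thorner. Fix a nonzero smooth function $w\geq0$ supported in $[1/2,1]$. The function $\zeta_L$ has $O_b(\log(d_L(|t|+3)))$ nontrivial zeros with imaginary part in $[t,t+1]$. So the explicit formula gives
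\[
\sum_{\mathfrak P,\,j\geq1}w(\mathrm N\mathfrak P^j/X)\log\mathrm N\mathfrak P=X\int w+O_b(X^{1-\delta}\log3d_L).
\]
The terms with $j\geq2$, and those above primes that do not split completely, contribute $O_b((X^{1/2}+\log 3d_L)\log X)$. The claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t_red}}
We treat each term of \eqref{eq_thin} separately. For one of the covers $V=V_i$, let $V'$ be the normalization of $Q$ in the algebraic closure of $K(Q)$ inside $K(V)$. As $V$ is normal, $V\to Q$ factors through the cover $V'\to Q$. If this cover has degree at least two, it is ramified by $(\star)$, and we include the image of $V'(K)$ in $Z'$.

Otherwise, $V\to Q$ has geometrically irreducible generic fibre. So we are left with morphisms $\pi\colon V\to G$ as in Lemma~\ref{l_local}, including $Y\to G$. We include the zero set of $g$ in $Z'$.

Let $\eps>0$ be a small constant. By \eqref{eq_gauss}, $\P(|\phi(\omega_n)|>\eps n)$ is exponentially small. There are $O(n^D)$ elements $y\in\Lambda$ with $|y|\leq\eps n$. It therefore suffices to prove, uniformly for such $y$ with $g(y)\neq0$, that
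\begin{equation}\label{eq_fibre}
\P\bigl(\omega_n\in\pi(V(K)),\ \phi(\omega_n)=y\bigr)\ll\exp(-n^\theta/C).
\end{equation}

Let $m_y$ be the product of the rational primes that lie below a prime of $S$ or a prime divisor of $g(y)$. Then $\log m_y\ll1+|y|$. Let $L$ be the Galois closure over $\Q$ of the residue field of a point of $Q_1$ above $y$. It has bounded degree and is unramified outside $m_y$, so $\log d_L\ll1+\eps n$.

If $H=H_0$, put $X=e^{\eta n}$ for a small constant $\eta$, take $\eps$ small in terms of $\eta$, and use Lemma~\ref{l_split}(i). Otherwise, put $X=\exp(n^{1/8})$ and use Lemma~\ref{l_split}(ii). In both cases, for large $n$, at least $X^{1/2}/2$ primes $p\leq X$ split completely in $L$ and do not divide $m_y$. Choose one prime of $K$ above each of them, and call the resulting set $\ca P$. Every $\p\in\ca P$ has degree one, and $y\bmod\p$ lifts to $Q_1(\F_\p)$.

For $\p\in\ca P$, let $\delta_\p\leq1-c$ be the density of $\pi(V_y(\F_\p))$ in $G_y(\F_\p)$, and define
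\[
F_\p=\mathbf 1_{\pi(V_y(\F_\p))}-\delta_\p\mathbf 1_{G_y(\F_\p)}\colon G(\F_\p)\to[-1,1].
\]
This function has sum zero on every coset of $H(\F_\p)$. Since $\pi$ is finite, a $K$-point of $V$ above $\omega_n$ is $S$-integral. Hence, on the event in \eqref{eq_fibre}, we have $F_\p(\omega_n)\geq c$ for all $\p\in\ca P$. The probability of this event is therefore at most
\[
\frac1{c^2|\ca P|^2}\,\E\Bigl(\sum_{\p\in\ca P}F_\p(\omega_n)\Bigr)^2
\ll X^{-1/2}+\max_{\p\neq\p'}|\E F_\p(\omega_n)F_{\p'}(\omega_n)|.
\]
By Lemma~\ref{l_mix}, the maximum is $\ll X^{\dim G}e^{-c'n}$ if $H=H_0$, and $\ll X^{\dim G}\exp(-c'n^{1/4})$ otherwise. Here $c'>0$ does not depend on $\eta$. For $\eta$ small enough, we get \eqref{eq_fibre}.\qed

\section{Unipotent groups: Counting in boxes}\label{s_nil}

\subsection{Coordinates and closed subsets}
In this subsection $Q=\Gm^d\times N$ is still arbitrary. Let $k$ be the number of roots of unity in $K$. By Lemma~\ref{l_isog}(i), we may compose $\phi$ with $[k]$, and so assume that $\Lambda$ is torsion-free. This does not affect the hypotheses of Theorem~\ref{t_tori}.

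Choose a Mal'cev basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$ adapted to the isolators of its lower central series, with weights $w_1,\ldots,w_r\geq1$. Then $\lambda(t)=\lambda_1^{t_1}\cdots\lambda_r^{t_r}$ is a bijection $\Z^r\to\Lambda$. We can write
\[
\lambda(t)=(\psi(t),u(t)),
\]
where $\psi\colon\Z^r\to(K^\times)^d$ is a homomorphism and $u\colon\mathbb A^r_K\to N$ is a polynomial map. Put
\[
\Bx(R)=\{t\in\Z^r:|t_i|\leq R^{w_i}\text{ for all }i\}.
\]
By the results of Bass and Guivarc'h (see \cite{Gui}), $D=\sum w_i$, and the ball of radius $R\geq1$ in $\Lambda$ lies in $\lambda(\Bx(CR))$.

\begin{lemma}\label{l_box}
Let $M\subseteq\Z^r$ and $0<\alpha\leq1$. If $|M\cap\Bx(R)|\leq BR^{D-\alpha}$ for all $R\geq1$, then $\P(\phi(\omega_n)\in\lambda(M))\ll Bn^{-\alpha/2}$, with an implied constant independent of $M$ and $B$.
\end{lemma}

\begin{proof}
By \eqref{eq_gauss}, the elements with $(j-1)\sqrt n\leq|y|<j\sqrt n$ contribute
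\[
\ll n^{-D/2}e^{-(j-1)^2/C}B(j\sqrt n)^{D-\alpha}.
\]
Sum over $j\geq1$.
\end{proof}

The following zero estimate is a standard application of Skolem's $p$-adic method. The linear dependence on $k$ will matter in \S\ref{s_tori}.

\begin{lemma}\label{l_zeros}
Let $\psi\colon\Z^r\to(K^\times)^d$ be a homomorphism with Zariski dense image. Let $F(t)=\sum_aP_a(t)\psi(t)^a$, where $a$ runs over a nonempty finite subset of $\Z^d$ and $0\neq P_a\in K[t]$. Put $k=\sum_a(1+\deg P_a)$. In a box of $\Z^r$ each of whose sides contains at least $J\geq1$ integers, the proportion of zeros of $F$ is $O(k/J)$. The implied constant depends only on $K$ and $\psi$.
\end{lemma}

\begin{proof}
Embed $K$ in $\Q_p$, with $p$ odd, in such a way that the coordinates of $\psi$ take values in $\Z_p^\times$. The characters $\psi^a$ remain distinct on $(p-1)\Z^r$, by Zariski density. So $F$ does not vanish identically on any coset of $(p-1)\Z^r$. Treating the cosets separately, we may assume that all $\psi^a$ take values in $1+p\Z_p$.

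Fix all variables but one. We get a function $f(s)=\sum_jp_j(s)\exp(\theta_js)$ on $\Z_p$, with polynomials $p_j$ and $\theta_j\in p\Z_p$. It is annihilated by a product of at most $k$ operators $d/ds-\theta_j$. So the numbers $b_m=p^{-m}f^{(m)}(0)$ satisfy a monic recurrence over $\Z_p$ of order at most $k$. If $f\neq0$, we can scale it so that all $b_m$ lie in $\Z_p$ and $b_{m_0}$ is a unit for some $m_0<k$. The Taylor coefficient $b_mp^m/m!$ then has valuation at least $m/2$ for every $m$, and less than $k$ for $m=m_0$. By Strassmann's theorem, $f$ has at most $2k$ zeros.

It follows by induction on $r$ that the proportion of zeros is at most $2rk/J$. Indeed, choose $s\in\Z$ with $F(s,\cdot)\not\equiv0$, and apply the inductive hypothesis to this function. Whenever $F(s,t')\neq0$, the function $F(\cdot,t')$ has at most $2k$ zeros.
\end{proof}

\begin{corollary}\label{c_closed}
If $Y$ is a proper closed subset of $Q$, then $\P(\phi(\omega_n)\in Y(K))\ll n^{-1/2}$.
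\end{corollary}

\begin{proof}
Let $g=\sum g_a(u)x^a$ be a nonzero regular function vanishing on $Y$. If $g_a\neq0$, then the polynomial $g_a(u(t))$ is nonzero, by Zariski density. Apply Lemma~\ref{l_zeros} to $g(\lambda(t))$, and then Lemma~\ref{l_box} with $\alpha=1$.
\end{proof}

\subsection{Thin sets in boxes}
The Cohen--Serre bound \cite[Chapter 13]{SeMW} gives the next estimate up to a power of $\log R$. To remove the logarithm, we use the sieve only for double covers. For higher degrees we slice by lines and use the determinant method, as Dietmann does in \cite{Die}.

\begin{proposition}\label{p_CS}
If $M\subseteq\Q^r$ is thin in the sense of Serre, then $|M\cap\Bx(R)|\ll R^{D-1/2}$.
\end{proposition}

\begin{proof}
A hypersurface contains $O(R^{D-1})$ points of $\Bx(R)$. By \cite[\S9.1]{SeMW}, we may therefore assume that $M$ is the set of $t\in\Z^r$ for which $f(t,X)$ has an integer root. Here $f\in\Z[t,X]$ is absolutely irreducible, and monic of degree $e\geq2$ in $X$.

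Suppose that $e=2$. For $t\in M$, the discriminant of $f(t,X)$ is a square. By Lang--Weil, for large $p$ the set $M$ omits a proportion $\beta_p=\frac12+O(p^{-1/2})$ of the classes modulo $p$. Put $\beta_p=0$ for the other primes. By the large sieve \cite[\S12.1]{SeMW}, any cube of side $R$ contains $O(R^r/\Sigma)$ points of $M$, where
\[
\Sigma=\sum_{m\leq\sqrt R}\tau(m),\qquad\tau(m)=\mu^2(m)\prod_{p\mid m}\frac{\beta_p}{1-\beta_p}.
\]
As $\tau(p)=1+O(p^{-1/2})$, the series $\sum|(\tau*\mu)(m)|/m$ converges. So $\tau$ has mean value $\prod_p(1-1/p)(1+\tau(p)/p)>0$, and $\Sigma\gg\sqrt R$. We conclude by covering $\Bx(R)$ with $O(R^{D-r})$ cubes.

Suppose that $e\geq3$. By the theorems of Bertini and Noether, there are $z\in\Z^r$ and a nonzero polynomial $g(t)$ such that $f(t+sz,X)\in\Z[s,X]$ is absolutely irreducible whenever $g(t)\neq0$.

We use a theorem of Browning and Heath-Brown \cite[Theorem 1]{BH}, in the form of \cite[Lemma 6]{Die}. It says that an absolutely irreducible integer polynomial of bounded degree has
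\[
O_\eps\Bigl((B_1B_2)^\eps\exp\frac{\log B_1\log B_2}{\log T}\Bigr)
\]
integer zeros in $[-B_1,B_1]\times[-B_2,B_2]$, where $T$ is the largest value at $(B_1,B_2)$ of a monomial occurring in it.

Let $t\in\Bx(CR)$ with $g(t)\neq0$. We take $B_1=R$, and we take for $B_2$ a power of $R$ that bounds the roots of $f(t+sz,X)$ for $|s|\leq R$. Then $T\geq B_2^e$. So there are $O(R^{1/3+\eps})$ integers $s\in[0,R]$ with $t+sz\in M$. Every point of $\Bx(R)$ can be written in at least $R$ ways as $t+sz$, with $s\in[0,R]$ and $t\in\Bx(CR)$. Hence
\[
R\,|M\cap\Bx(R)|\ll R^{D-1}\cdot R+R^D\cdot R^{1/3+\eps},
\]
which is more than we need.
\end{proof}

\begin{proposition}\label{p_unip}
If $Q=N$ is unipotent and $Z'\subseteq Q(K)$ is a ramified thin set, then $\P(\phi(\omega_n)\in Z')\ll n^{-1/4}$.
\end{proposition}

\begin{proof}
Give $\mathbb A^r$ the group structure of the Mal'cev completion of $\Lambda$. Then $u\colon\mathbb A^r_K\to N$ is a surjective homomorphism of unipotent groups. As a morphism of varieties, it is therefore a projection $N\times\mathbb A^{r'}\to N$. So covers of $N$ remain geometrically irreducible after pullback, and $u^{-1}(Z')$ is thin in $K^r$. Its intersection with $\Q^r$ is thin in $\Q^r$, by \cite[Proposition 3.2.1]{SeGT}. Apply Proposition~\ref{p_CS} and Lemma~\ref{l_box}.
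\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Here $d=0$, so $H=H_0$ and $Q$ is unipotent. If $G$ is perfect, then $Q$ is a point, and the set $Z'$ of Theorem~\ref{t_red} is empty. Otherwise, combine Theorem~\ref{t_red} with Proposition~\ref{p_unip}.
\end{proof}

\section{Tori: A determinant argument}\label{s_tori}

\begin{proposition}\label{p_tori}
Let $\psi=(\psi_1,\ldots,\psi_d)\colon\Z^r\to(K^\times)^d$ be a homomorphism, with $d\geq1$, and let $Z'\subseteq\Gm^d(K)$ be a ramified thin set. Assume that the linear forms $\ell_i=-\log|\psi_i|_v$ are linearly independent over $\Q$. Then
\[
\#\{t\in\Z^r\cap[-R,R]^r:\psi(t)\in Z'\}\ll R^{r-1/(d+1)}.
\]
If they are linearly independent over $\R$, this number is $O(R^{r-1/2})$.
\end{proposition}

We expand the branches of a cover in power series, and evaluate them at $S$-units that are small at $v$. This idea is due to Corvaja and Zannier (see \cite{CZ}), who combine it with the Subspace Theorem. To get a power saving we must also handle points that are only slightly small at $v$. For these we use a determinant, in the spirit of Bombieri and Pila \cite{BP}.

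\subsection{Expansions}
The hypothesis implies that $\psi$ has Zariski dense image. By Lemma~\ref{l_zeros}, a proper closed subset contributes $O(R^{r-1})$. So let $Z'=\pi(V(K))$ for a ramified cover $\pi$.

Let $f\in K[x_1^{\pm1},\ldots,x_d^{\pm1}][X]$ be the minimal polynomial of a regular function on $V$ that generates $K(V)$ over $K(x)$, and let $e=\deg_Xf$. Call $t$ a \emph{solution} if $f(\psi(t),X)$ has a root in $K$. It suffices to count solutions. Since $\pi$ is ramified,
\begin{equation}\label{eq_noroot}
f(x_1^m,\ldots,x_d^m,X)\text{ has no root in }\Kb(x),\text{ for any }m\geq1.
\end{equation}

Choose a complete unimodular fan in $\R^d$ refining the inner normal fan of the Newton polytope of the discriminant of $f$. It is enough to count the solutions for which $(\ell_1(t),\ldots,\ell_d(t))$ lies in a given maximal cone. After a monomial change of coordinates, this cone is $\R_{\geq0}^d$. The discriminant is then a monomial times a polynomial with nonzero constant term. After scaling $X$ by a monomial, $f$ is also monic with coefficients in $K[x]$.

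Let $\mathbf C_v$ be the completion of $\Kb$ at $v$. The Abhyankar--Jung theorem for convergent series \cite[\S5.2]{PR} states that the roots of such a polynomial are convergent power series over $\mathbf C_v$ in $x_1^{1/m},\ldots,x_d^{1/m}$, for some $m$. Replace each $x_i$ by $x_i^m$, replace $\psi$ by a homomorphism whose $m$-th power is $\psi$, and enlarge $K$. All these changes preserve \eqref{eq_noroot} and the hypotheses on the $\ell_i$. Now each root of $f$ has the form
\begin{equation}\label{eq_series}
y(x)=\sum_{a\in\Z_{\geq0}^d}c_ax^a,\qquad|c_a|_v\leq C^{1+|a|},
\end{equation}
where $|a|=a_1+\cdots+a_d$.

\subsection{Solutions in a small cube}
Let $R$ be large, and fix $C_0$ with $|\ell_i|\leq C_0R$ on $[-R,R]^r$. For $\mathbf s=(s_1,\ldots,s_d)$ with $R^{1/2}\leq s_i\leq C_0R$, put $s=\min s_i$ and
\[
\Omega(\mathbf s)=\{t\in\Z^r\cap[-R,R]^r:s_i\leq\ell_i(t)<2s_i\text{ for all }i\}.
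\]

\begin{lemma}\label{l_det}
There is a constant $L\geq1$ such that every cube of side $J=s/L$ contains $O\bigl(J^{r-1}\prod_i(R/s_i)\bigr)$ solutions belonging to $\Omega(\mathbf s)$.
\end{lemma}

\begin{proof}
Let $L\geq\max(1,C_0)$ be chosen below, and let $R$ be large in terms of $L$. The series \eqref{eq_series} converge at $\psi(t)$ for $t\in\Omega(\mathbf s)$. Fix one root $y$. Let $E$ be the set of $t\in\Omega(\mathbf s)$ in the cube for which $y_t=y(\psi(t))$ lies in $K$. It suffices to bound $|E|$. Fix $t_0\in E$, and put
\[
z_t=\psi(t-t_0),\qquad m_i=\lceil LR/s_i\rceil\leq2LR/s_i,\qquad k=m_1\cdots m_d.
\]
Let $\ca A$ be the set of $a\in\Z^d$ with $0\leq a_i<m_i$, and $\ca A'$ the set with $0\leq a_i<2m_i$. Consider the matrix with rows indexed by $t\in E$, and with the following $M=(2^d+1)k$ columns:
\[
(z_t^a)_t\quad(a\in\ca A'),\qquad\qquad(z_t^b\,y_t)_t\quad(b\in\ca A).
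\]
We claim that every $M\times M$ minor $\Theta$ vanishes.

Fix a finite set $S$ of places of $K$, containing $v$ and the archimedean places, such that the $\psi_i$ take $S$-unit values and $f$ has $S$-integral coefficients. As $f$ is monic, $y_t$ is an $S$-integer of size $e^{O(R)}$ at each place of $S$. For $a\in\ca A'$ we have $|a|\cdot\|t-t_0\|_\infty\leq4dR$. So all entries are $S$-integers of size at most $e^{C_1R}$ at each place of $S$, where $C_1$ \emph{does not depend on $L$}. Since $M\leq e^R$, we get
\[
|\Theta|_w\leq M!\,e^{C_1MR}\leq e^{(C_1+1)MR}\quad(w\in S),\qquad|\Theta|_w\leq1\quad(w\notin S).
\]

At $v$ we can do better. We have $|\psi_i(t)|_v\leq e^{-s_i}$ and $m_is_i\geq LR$. So \eqref{eq_series} gives
\[
y_t=\sum_{a\in\ca A}c_a\psi(t_0)^az_t^a+\rho_t,\qquad|\rho_t|_v\leq e^{-LR/2}.
\]
Since $\ca A+\ca A\subseteq\ca A'$, column operations over $\mathbf C_v$ replace each of the $k$ columns $(z_t^by_t)_t$ by $(z_t^b\rho_t)_t$. Hence
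\[
|\Theta|_v\leq e^{(C_1+1)MR-kLR/2}.
\]
The ratio $M/k=2^d+1$ is independent of $L$. So, if $L$ is a large enough constant, the product formula forces $\Theta=0$. This proves the claim.

The columns are therefore linearly dependent over $K$; this is automatic if $|E|<M$. So there are $\Phi_0,\Phi_1\in K[x]$, not both zero and of degree less than $2m_i$ in $x_i$, such that
\[
\Phi_0(\psi(t))=\Phi_1(\psi(t))\,y_t\qquad(t\in E).
\]
Write $f=\sum_jf_j(x)X^j$, and put $g=\sum_jf_j\Phi_0^j\Phi_1^{e-j}$. For $t\in E$ we have
\[
g(\psi(t))=\Phi_1(\psi(t))^ef(\psi(t),y_t)=0.
\]
The polynomial $g$ is nonzero: this follows from \eqref{eq_noroot} if $\Phi_1\neq0$, and otherwise $g=\Phi_0^e$. It has degree $O(m_i)$ in $x_i$, hence $O(k)$ monomials. By Lemma~\ref{l_zeros}, $|E|\ll kJ^{r-1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p_tori} and Theorem~\ref{t_tori}}

\begin{proof}[Proof of Proposition~\ref{p_tori}]
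Tile $\R^r$ by cubes of side $J=s/L$. Those that meet $\Omega(\mathbf s)$ lie in the region
\[
\{t\in\R^r:\|t\|_\infty\leq CR,\ |\ell_i(t)|\leq Cs_i\text{ for all }i\}.
\]
Let $\ca V$ be the volume of this region. By Lemma~\ref{l_det} and the trivial bound, the number of solutions in $\Omega(\mathbf s)$ is
\begin{equation}\label{eq_count}
\ll\ca V\cdot\min\Bigl(1,\ \frac1s\prod_i\frac R{s_i}\Bigr).
\end{equation}
Let $s_0\geq R^{1/2}$ be a parameter. Each $\ell_i$ is nonzero, so only $O(s_0R^{r-1})$ points have $\min|\ell_i(t)|<s_0$. The other points of our cone lie in the sets $\Omega(\mathbf s)$ in which every $s_i$ is of the form $2^js_0$, with $j\geq0$.

For the first assertion, take $s_0=R^{d/(d+1)}$. Since $\ca V\ll sR^{r-1}$, the bound \eqref{eq_count} is $\ll R^{r-1}\prod(R/s_i)$. The total number of solutions is
\[
\ll s_0R^{r-1}+R^{r-1}(R/s_0)^d\ll R^{r-1/(d+1)}.
\]

For the second, take $s_0=R^{1/2}$. Now $\ca V\ll R^r\prod(s_i/R)$. Suppose for instance that $s=s_1$. Using $\min(\alpha,\beta)\leq\alpha^{1/3}\beta^{2/3}$, we bound \eqref{eq_count} by a constant times
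\[
R^r\min\Bigl(\prod_i\frac{s_i}R,\ \frac1{s_1}\Bigr)\leq R^{r-1/3}s_1^{-1/3}\prod_{i\geq2}\Bigl(\frac{s_i}R\Bigr)^{1/3}.
\]
The sum over $s_1\geq R^{1/2}$ and $s_2,\ldots,s_d\leq C_0R$ is $O(R^{r-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_tori}]
As $G$ has no nontrivial homomorphism to $\Ga$, the group $N$ is trivial. So $Q=\Gm^d$, $\lambda=\psi$, and all the weights $w_i$ equal $1$. Combine Theorem~\ref{t_red}, Proposition~\ref{p_tori} and Lemma~\ref{l_box}.
\end{proof}

\section{General case: Vojta's inequality}\label{s_vojta}

In this section only, we assume the following.
\begin{itemize}
\item[(V)] Let $\ca X$ be a smooth projective variety over a number field $K$, with a simple normal crossings divisor $E$ and an ample divisor $\ca L$. Let $S$ be a finite set of places and $\eps>0$. Then all $P\in\ca X(K)$ outside a proper closed subset satisfy
\[
m_S(E,P)+h_{K_{\ca X}}(P)\leq\eps h_{\ca L}(P)+O(1).
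\]
\end{itemize}
Here $m_S$ is the proximity function, and $h$ denotes logarithmic heights.

\begin{proof}[Proof of Theorem~\ref{t_vojta}]
By Theorem~\ref{t_red} and Corollary~\ref{c_closed}, we may assume that $G=Q=\Gm^d\times N$, and that $Z=\pi(V(K))$ for a ramified cover $\pi$. We have to prove the bound $n^{-1/4}$, and the bound $n^{-1/2}$ if $N$ is trivial. We use induction on $d$. The case $d=0$ is Proposition~\ref{p_unip}, and is empty if $N$ is trivial. Let $d\geq1$, and let $B\subseteq Q$ be the branch divisor of $\pi$.

Suppose first that $B$ is invariant under a one-dimensional subtorus $T$. Write $Q=T\times Q'$ and $B=T\times B'$. The geometric fundamental group of $Q\smallsetminus B$ is the product of those of $T$ and $Q'\smallsetminus B'$. So, after pulling back by a power map of $T$ and enlarging $K$, each component of $V$ has the form $T\times V'$, with $V'$ a ramified cover of $Q'$. We conclude by Lemma~\ref{l_isog} and induction.

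Now suppose that there is no such $T$. The components of the geometric generic fibre of $V\to N$ are Galois conjugate covers of $\Gm^d$. By Kawamata \cite[Theorem 27]{Kaw}, a cover of a torus is of logarithmic general type, unless its branch locus is invariant under a subtorus of positive dimension. Such a subtorus would be defined over $K$, so it would work for all the conjugates. It would then preserve the generic fibre of $B\to N$, as well as the components of $B$ that do not dominate $N$. This is excluded, so the components are of logarithmic general type.

Identify $N$ with $\mathbb A^m$. Let $\ca X$ be a smooth projective model of $V$ that maps to $(\mathbb P^1)^d\times\mathbb P^m$. Choose it so that the reduced preimage $E$ of the boundary of $\Gm^d$ has simple normal crossings. We have just seen that $K_{\ca X}+E$ is big on the generic fibre of $\rho\colon\ca X\to\mathbb P^m$. Hence $K_{\ca X}+E+c\,\rho^*\ca O(1)$ is big for some $c>0$.

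Let $(x,u)\in\Gamma\cap Z$ lie outside a suitable proper closed subset $Y$ of $Q$. It lifts to a point $P\in\ca X(K)$. The coordinates of $x$ are $S$-units for a fixed $S$, so $m_S(E,P)=h_E(P)+O(1)$. By bigness and (V), after enlarging $Y$,
\[
c_1h_{\ca L}(P)\leq h_{K_{\ca X}+E}(P)+c\,h(u)+O(1)\leq\eps h_{\ca L}(P)+c\,h(u)+O(1),
\]
with $c_1>0$ independent of $\eps$. Taking $\eps=c_1/2$, we get $h(x)\ll1+h(u)$.

We now use the coordinates of \S\ref{s_nil}; the passage to a torsion-free group only multiplies $h(x)$ by a constant. If $\omega_n=(x,u)$, then $h(u)\ll\log2n$, because $u(t)$ is polynomial. Choose an absolute value $v$ for which the linear form $\ell=\log|\psi_1|_v$ is nonzero. We have shown that if $\omega_n\in Z\smallsetminus Y(K)$, then its coordinate vector $t$ satisfies $|\ell(t)|\ll\log2n$. There are $O(R^{D-1}\log2n)$ such vectors in $\Bx(R)$. By Lemma~\ref{l_box} and Corollary~\ref{c_closed},
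\[
\P(\omega_n\in Z)\ll n^{-1/2}\log2n.
\]
If $N$ is trivial, then $h(u)=0$ and the logarithm disappears.
\end{proof}

\section{Lower bounds and applications}

\subsection{Proposition~\ref{p_sharp}: Optimality}

\begin{proof}[Proof of Proposition~\ref{p_sharp}]
(i) The image of $\omega_n$ in $G/[G,G]$ is a lazy symmetric walk on a finitely generated abelian group. If this group has rank $\rho$, the walk is at the identity with probability $\gg n^{-\rho/2}$.

(ii) Let $\chi\colon G\to\Ga$ be the given homomorphism. It is smooth and surjective, so the equation $y^2=\chi(g)$ defines a smooth ramified double cover of $G$. Let $Z$ be the image of its $K$-points. By the local limit theorem on $\Z$, for large $n$ we have $\P(\chi(\omega_n)=j^2)\gg n^{-1/2}$ for all integers $0\leq j\leq n^{1/4}$. Summing over $j$ gives the bound.

If $K=\Q$, $d=0$ and $G\neq[G,G]$, then $G/[G,G]$ is a nonzero vector group over $\Q$. Any nonzero linear form on it maps $\Gamma$ onto an infinite cyclic subgroup of $\Q$, and we rescale the form.
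\end{proof}

\subsection{Corollaries~\ref{c_fibres} and~\ref{c_exp}: Irreducibility}

\begin{proof}[Proof of Corollary~\ref{c_fibres}]
We show that the points with non-integral fibre lie in a ramified thin set, over a finite extension of $K$. A non-integral fibre stays non-integral when $K$ is enlarged. So we may assume that the Galois closure $\widehat V$ of $V\to G$ is geometrically irreducible. Let $\ca G$ be its group, and write $V=\widehat V/\ca G_1$.

Let $g\in G(K)$ lie outside the branch locus and have non-integral fibre. A decomposition group $\ca D$ at $g$ is then intransitive on $\ca G/\ca G_1$, and $g$ lifts to a $K$-point of $\widehat V/\ca D$. It remains to see that this cover is ramified. If it were \'etale, $\ca D$ would be normal in $\ca G$, because the geometric fundamental group of $G$ is abelian. Then $\widehat V/\ca D\ca G_1$ would be an \'etale subcover of $V$ of degree greater than one, which is excluded.
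\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_exp}]
Let $V$ be the normalization of $\Gm^r$ in the extension of $\Q(x)$ defined by $f$. By hypothesis, $V$ stays geometrically irreducible after pullback by every power map. So it has no nontrivial \'etale subcover over $\overline\Q$. Outside a hypersurface, the fibre of $V$ at $x$ is the spectrum of $\Q[X]/(f(x,X))$. By the previous proof, the points $x$ for which $f(x,X)$ is not irreducible lie in a ramified thin set, over some number field.

Apply Proposition~\ref{p_tori} to $\psi(t)=(a_1^{t_1},\ldots,a_r^{t_r})$, with $v$ archimedean. The forms $\ell_i(t)=-t_i\log|a_i|$ are linearly independent over $\R$, so there are $O(R^{r-1/2})$ exceptions.
\end{proof}

\end{document}
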